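\documentclass{article}
\usepackage{amsmath,amssymb}

\def\df{\partial}
\newcommand{\runin}[1]{\vspace{2mm}\noindent{\it #1}}

\begin{document}

\title{Exact tachyonic models of dark matter\\ around black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study black holes surrounded by geodesic flows of tachyons, using the full
Einstein equations. For static spherically symmetric flows we prove global
existence. We show that the squared orbital velocity tends to a constant
$\alpha>0$ if and only if the flux of tachyons with angular momentum below $L$
varies regularly with index $\alpha$. Flows of zero energy are integrated in
closed form. They give a black hole with a regular horizon and an exactly flat
rotation curve, and a necessary and sufficient test for any prescribed curve.
Static radial flows admit neither a regular horizon nor a positive limiting
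velocity. A single radial flow can cross the horizon of a growing black hole.
If it does so without caustics and supports a rotation velocity $v\ll c$, the
mass grows at least at the rate $2v^4/(Gc)$, and the constant is sharp.
\end{abstract}

\section{Introduction}\label{intro}

Geodesic flows of tachyons were proposed as galactic dark matter in
\cite{N16}. That paper couples a black hole of gravitational radius $2M$ to
stationary radial flows, linearizes the Einstein equations and finds the
velocity of circular orbits
\begin{equation}
v^2=\epsilon+M/r,\label{weak}
\end{equation}
where the constant $\epsilon$ measures the intensity of the flows. The
derivation holds in a layer $r_1<r<r_2$ with $M\ll r_1$ and
$\epsilon\log(r_2/r_1)\ll1$. It reaches neither the horizon nor the limit
$r\to\infty$.

Papers \cite{N17,N19b} continue the radial model to strong fields numerically
and find that the flows remove the horizon, leaving a naked singularity. For
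lightlike flows an exact solution of this kind was known \cite{Gergely}. The
paper \cite{N17} also integrates radial tachyons of zero energy analytically
and observes that the spatial metric remains that of Schwarzschild. This
observation is the starting point of our Section~\ref{sec_closed}. The same
metric with zero central mass appeared in \cite{GM}. In \cite{N19a} observed
rotation curves are fitted by superposing many radial sources in a weak field.

The paper \cite{Schwartz} takes another route. It prescribes the pressures of
a tachyonic halo by hand, and leaves their consistency with the particle
orbits for future work. For normal and massless particles, self-consistent
matter around a black hole was constructed in \cite{Rein,And}, and a halo of
circular orbits was given in closed form in \cite{Cardoso}.

We know of no earlier solution that combines geodesic tachyons, a regular
horizon and a flat rotation curve. In this paper we keep the matter of
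\cite{N16}, non-interacting tachyons supplied from infinity, and drop the weak
field approximation. There are two ways to keep the horizon. The tachyons may
carry angular momentum and pass by the black hole, or they may cross the
horizon and make it grow. We construct exact solutions of both kinds.

In Sections~\ref{sec_dyn} and \ref{sec_set} we describe the orbits and their
energy-momentum tensor. In Section~\ref{sec_efe} we prove that static
solutions exist globally. In Section~\ref{sec_asym} we determine exactly which
of them have an asymptotically constant rotation curve. In
Section~\ref{sec_closed} we give solutions in closed form, including stars,
and recover the flows from the rotation curve. In Section~\ref{sec_cross} we
treat a flow that crosses the horizon. In Section~\ref{sec_obs} we bound the
slope of the rotation curve and the deflection of light, and in
Section~\ref{sec_disc} we discuss the results.

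\section{Dynamics of tachyons}\label{sec_dyn}

We use units $c=4\pi G=1$, so that the Einstein equations read
$G_{ij}=2T_{ij}$. A static spherically symmetric metric has the form
\begin{equation}
ds^2=-N(r)^2dt^2+f(r)^{-1}dr^2+r^2d\Omega^2,\qquad f=1-2m(r)/r.\label{metric}
\end{equation}
An observer at rest measures for a circular orbit the velocity $v$ given by
\begin{equation}
v^2=rN'/N.\label{vdef}
\end{equation}
This is the exact rotation curve. The orbit is timelike when $v<1$.

A tachyon follows a geodesic with tangent vector $u$, $u^iu_i=1$. Its energy
$E$ and angular momentum $L\geq0$ per unit mass are conserved. In the
orthonormal frame at rest, the temporal, radial and tangential components of
$u$ are $(E/N,\pm w,L/r)$, where
\begin{equation}
k=1+E^2/N^2,\qquad w^2=k-L^2/r^2.\label{kw}
\end{equation}
The tachyon can be found only where $w^2\geq0$. At fixed $E$ and $L$ we have
\begin{equation}
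rk'=-2v^2(k-1),\qquad rww'=k-w^2-v^2(k-1).\label{kwder}
\end{equation}

\section{Setting the distribution of flows}\label{sec_set}

A flow has $T^{ij}=\sigma u^iu^j$ with $\sigma\geq0$ and
$\nabla_i(\sigma u^i)=0$. Take the world lines with given $E,L$ and spread
them uniformly over rotations and time translations. The continuity equation
then says that the flux $r^2N\sigma w$ does not depend on $r$. We denote it by
$d\nu(E,L)$. Each world line is accompanied by its time reflection, so there
is no net transport of energy and we may take $E\geq0$.

Let $\rho$ be the energy density, $p$ the radial pressure and $q$ the sum of
the two tangential pressures. Summing the flows, we have
\begin{equation}
(\rho,\ p,\ q)=\frac1{r^2N}\int_{w^2>0}
\Big(k-1,\ w^2,\ \frac{L^2}{r^2}\Big)\frac{d\nu}{w}.\label{T}
\end{equation}
We call $\nu\neq0$ {\it admissible} if it is a sum of two parts, either of
which may vanish:
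\begin{itemize}
\item a radial part $d\nu_0(E)$ at $L=0$, with $\int(1+E)\,d\nu_0<\infty$;
\item a part $\Phi(E,L^2)\,d\mu(E)\,dL^2$, where $\mu$ is a finite measure on
an interval $[0,E_*]$, $\Phi\geq0$ is bounded, and $\Phi$, $\df\Phi/\df L^2$
are continuous.
\end{itemize}
The radial part covers all tachyonic profiles of \cite{N16} with finite
stresses. Profiles that are energetically balanced without being time
symmetric give the same tensor (\ref{T}).

In the second part we substitute $L^2=r^2k(1-s^2)$, $w=s\sqrt k$, and obtain
its contribution
\begin{equation}
(\rho,\ p,\ q)=\frac2N\int d\mu\,\sqrt k\int_0^1
\big(k-1,\ ks^2,\ k(1-s^2)\big)\,\Phi\big(E,r^2k(1-s^2)\big)\,ds.\label{Ts}
\end{equation}
Hence $\rho,p,q$ are continuously differentiable functions of $(r,N)$. For
$r\geq r_1>0$ and $N\geq N_1>0$ there is a constant $C$ such that
\begin{equation}
N(\rho+p+q)\leq C,\qquad N^2\rho\leq C,\qquad N\rho\leq C(p+q).\label{bounds}
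\end{equation}
For the second part this follows from (\ref{Ts}) and $k-1\leq E_*^2/N^2$. For
the radial part it follows from $w=\sqrt k\leq1+E/N$, which gives the first
bound, together with
$r^2N^2\rho\leq\int E\,d\nu_0$ and $r^2Np\geq\int d\nu_0$.

By (\ref{kwder}),
\begin{equation}
\Big(\frac{rw}N\Big)'=\frac{k-v^2(k-1+w^2)}{Nw}.\label{rw}
\end{equation}
We integrate this over $\nu$. There is no boundary term, because $w$ vanishes
at the limit of integration, and $1/w$ is integrable in $L^2$. The result is
the conservation law $\nabla_iT^{ij}=0$ in the form
\begin{equation}
(r^3p)'=r^2\big[p+q-v^2(\rho+p)\big].\label{cons}
\end{equation}

\section{Solving the nonlinear field equations}\label{sec_efe}

With the notation $y=r^2p$, the temporal and radial Einstein equations are
\begin{equation}
m'=r^2\rho,\qquad fv^2=m/r+y.\label{efe}
\end{equation}
The angular equations follow from these, (\ref{cons}) and the Bianchi
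identity. We fix $N(r_1)=N_1>0$ and $m(r_1)=M$ with $0<2M<r_1$. Then
(\ref{vdef}) and (\ref{efe}) form a system of ordinary differential equations
for $(N,m)$ with a unique local solution, in which both functions are
non-decreasing.

To continue the solution we use the Komar mass, much as is done for normal
particles in \cite{Rein}:
$$K=r^2\sqrt f\,N'=N(m+r^3p)/\sqrt f.$$
Equations (\ref{efe}) give $(\log(N/\sqrt f))'=r(\rho+p)/f$ and
$m+r^3p=rfv^2$. Together with (\ref{cons}) this yields
$$K'=r^2N(\rho+p+q)/\sqrt f.$$
By the definition of $K$ we have $1/\sqrt f\leq K/(N_1M)$ and $N\leq K/M$.
The first bound in (\ref{bounds}) now gives $K'\leq Cr^2K/(N_1M)$. Thus $K$,
$N$ and $1/f$ are bounded on every bounded interval, and the solution extends
to all $r\geq r_1$.

Now consider the inner region. Suppose that
\begin{equation}
\nu_0=0,\qquad \Phi=0\ \mbox{ for }L\leq L_1,\qquad
L_1>r_1\sqrt{1+E_*^2/N_1^2}.\label{gap}
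\end{equation}
Then $w^2<0$ near $r_1$ for all tachyons, so none of them reaches this sphere.
The metric near $r_1$ is the Schwarzschild metric of mass $M$, with rescaled
time. We continue it as vacuum to $r<r_1$ and through the horizon $r=2M$.

Conversely, suppose that in a static solution $N\to0$ as $r\to r_h>0$, and
that flows of total flux $\nu_h>0$ reach $r_h$. Since $k/w\geq1$, formula
(\ref{T}) gives $p+q\geq\nu_h/(r^2N)$. The invariant
$R_{ij}R^{ij}=4(\rho^2+p^2+q^2/2)$ then diverges. This agrees with the absence
of a horizon in the numerical solutions of \cite{N17}.

\runin{Result 1:} for every admissible $\nu$, of any intensity, and all data
$N_1>0$, $0<2M<r_1$, the field equations have a unique solution on
$[r_1,\infty)$, and $f>0$ there. Under condition (\ref{gap}) it is the
exterior of a black hole with a regular event horizon. No static solution has
a regular horizon that is reached by a positive flux of tachyons.

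\section{Finding the asymptotic velocity}\label{sec_asym}

We will show that the limit of $v$ is governed by the cumulative flux
$$n(b)=\nu\{L\leq b\}.$$
A positive function $h$ {\it varies regularly with index} $\gamma$ if
$h(\lambda r)/h(r)\to\lambda^\gamma$ as $r\to\infty$, for every $\lambda>0$.
Examples are $r^\gamma$ and $r^\gamma\log r$. We use two theorems of Karamata
\cite[Theorems 1.5.11 and 1.7.1]{BGT}:
\begin{itemize}
\item[(a)] if $h$ is locally bounded and varies regularly with index
$\gamma>-1$, then $\int^rh\,ds\sim rh(r)/(\gamma+1)$;
\item[(b)] a non-decreasing function $U$, zero on the negative axis, varies
regularly with index $\gamma\geq0$ if and only if its transform
$\int e^{-\zeta\xi}dU(\xi)$, assumed finite for $\zeta>0$, varies regularly
with index $\gamma$ as a function of $1/\zeta$.
\end{itemize}

Introduce
\begin{equation}
Q(r)=\int_{L<r}\sqrt{1-L^2/r^2}\,d\nu
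=\int_0^{\pi/2}n(r\sin\theta)\sin\theta\,d\theta\label{Q}
\end{equation}
and $P=Ny=\int w\,d\nu$. The function $Q$ is non-decreasing and eventually
positive. From (\ref{kw}),
\begin{equation}
Q(r)\leq P(r)\leq\kappa\,Q(\kappa r)+\frac1N\int E\,d\nu_0,\qquad
\kappa=\sqrt{1+E_*^2/N^2}.\label{PQ}
\end{equation}
The second equation in (\ref{efe}) becomes
\begin{equation}
frN'=Nm/r+P.\label{NP}
\end{equation}
Therefore
$$N\geq I(r)\equiv N_1+\int_{r_1}^rQ(s)\,ds/s.$$
In particular $N\to\infty$ and $\kappa\to1$.

The main step is to control the mass function. We claim that {\it if $y$ is
bounded, $y\leq Y$, then $m/r\to0$.}

First, $f$ cannot tend to zero. If it did, $v^2\geq(1-f)/(2f)$ would tend to
infinity and $N$ would outgrow every power of $r$. Then $m'\leq Cr^2/N^2$
would be integrable, which gives $f\to1$. So there are $f_0>0$ and arbitrarily
large radii $r_0$ with $f(r_0)\geq2f_0$.

Put $V=(Y+1/2)/f_0$ and $\eta=C/N(r_0)$, and take such an $r_0$ so large that
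$\eta V\leq1/2$. To the right of $r_0$, as long as $f>f_0$, we have
$v^2\leq V$. Also $p+q\geq\rho/\eta$ by (\ref{bounds}). Hence (\ref{cons})
gives $(ry)'\geq m'/(2\eta)-Vy$, and
\begin{equation}
m(r)\leq m(r_0)+2\eta\Big[ry(r)+V\int_{r_0}^ry\,ds\Big].\label{mest}
\end{equation}
It follows that $f\geq2f_0-4\eta(1+V)Y$, which exceeds $3f_0/2$ if $r_0$ is
large enough. Thus $f$ never falls to $f_0$, and (\ref{mest}) holds for all
$r\geq r_0$. We obtain $\limsup m/r\leq2\eta(1+V)Y$. Since $\eta$ can be taken
arbitrarily small at fixed $V$, the claim is proved.

\runin{Case 1:} $n$ varies regularly with index $\alpha>0$.

By dominated convergence in (\ref{Q}), $Q/n$ tends to a positive constant, so
$Q$ also varies regularly with index $\alpha$. Its monotonicity and (\ref{PQ})
give $P\sim Q$, and (a) gives $Q/I\to\alpha$. Hence $y\leq P/I$ is bounded, so
$m/r\to0$ and $f\to1$. By (\ref{NP}), the ratio $z=N/I$ satisfies
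$$rz'=\frac{P}{fI}-\Big(\frac QI-\frac m{rf}\Big)z
=\big(\alpha+o(1)\big)-\big(\alpha+o(1)\big)z.$$
Therefore $z\to1$, $y=P/N\to\alpha$ and $v^2\to\alpha$.

\runin{Case 2:} $v^2\to\alpha$ with $0<\alpha<\infty$.

Here $y\leq v^2$ is bounded, so $m/r\to0$ and $P\sim\alpha N$. By
(\ref{vdef}), $N$ varies regularly with index $\alpha$. For any fixed
$\lambda>1$ and large $r$, (\ref{PQ}) gives
$$P(r/\lambda)/\lambda-o(1)\leq Q(r)\leq P(r).$$
Letting $\lambda\to1$, we find $Q\sim\alpha N$. To pass from $Q$ to $n$ we use
the identity
$$\int_0^\infty e^{-\zeta\xi}\sqrt\xi\,Q(\sqrt\xi)\,d\xi
=\Gamma(3/2)\,\zeta^{-3/2}\int e^{-\zeta L^2}d\nu.$$
Both sides are finite because $\Phi$ is bounded. By (a) and (b), the left side
varies regularly in $1/\zeta$ with index $(3+\alpha)/2$. The last integral
therefore has index $\alpha/2$. By (b) again, $n(\sqrt\xi)$ has index
$\alpha/2$, so $n$ has index $\alpha$.

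\runin{Case 3:} the total flux $n_\infty$ is finite.

Now $P\to n_\infty$ and $y\sim n_\infty/N\to0$. Hence $m/r\to0$ and $v\to0$,
so $N$ and $y$ vary regularly with index $0$. In particular $ry\to\infty$. By
(a) and (\ref{mest}), $\limsup m/(ry)\leq2\eta(1+V)$, and thus $m/(ry)\to0$.
Equation (\ref{NP}) gives $rN'\to n_\infty$ and $N\sim n_\infty\log r$.

\runin{Result 2:} in the solutions of Result~1, $v^2$ tends to a finite limit
$\alpha>0$ if and only if $n$ varies regularly with index $\alpha$. If the
total flux is finite, then $v^2\sim1/\log r$, whatever the intensity and the
energy spectrum.

\vspace{2mm}
Every $\alpha\in(0,1)$ occurs together with a regular horizon: it is enough to
take $\Phi$ obeying (\ref{gap}) and proportional to $L^{\alpha-2}$ at large
$L$. The radial tachyonic flows of \cite{N16} belong to Case~3. For them the
logarithmic law was visible before in the special solutions of \cite{N17,GM}.

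\section{Constructing solutions in closed form}\label{sec_closed}

Let all tachyons have $E=0$. Then $k=1$, they carry no energy density, and
$P=Q$ does not depend on the metric. Here $\nu$ may be any locally finite
measure on $L\geq r_1$.

We also include stars, moving on circular orbits in all planes. They have an
arbitrary mass function $m(r)$, which we take to be non-decreasing and $C^1$,
equal to $M$ for $r\leq r_1$, and such that $f>0$ for $r>2M$. The stars
contribute $\rho=m'/r^2$, $p=0$, $q=\rho v^2$, which satisfies (\ref{cons}).
Their orbits are timelike provided that $v<1$ wherever $m'>0$.

The remaining field equation (\ref{NP}) is now {\it linear} in $N$. Its
solution is
\begin{equation}
N=N_0(r)\Big[1+\int_{r_1}^r\frac{Q(s)\,ds}{sf(s)N_0(s)}\Big],\qquad
N_0=\sqrt{f(r_1)}\,\exp\int_{r_1}^r\frac{m\,ds}{s^2f}.\label{Nsol}
\end{equation}
For $2M<r\leq r_1$ this is the Schwarzschild metric. With $F=rQ$, formula
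(\ref{T}) gives the tachyonic pressures
\begin{equation}
p=F/(r^3N),\qquad p+q=F'/(r^2N).\label{pF}
\end{equation}
They satisfy (\ref{cons}) identically. The curvature is locally bounded
whenever $F$ is locally Lipschitz.

The construction can be inverted, in analogy with Eddington's inversion in
stellar dynamics. Prescribe a locally Lipschitz function $v^2(r)$ which equals
the Schwarzschild value $M/(r-2M)$ for $r\leq r_1$. It determines $N$ by
(\ref{vdef}). Equation (\ref{efe}) then requires
\begin{equation}
F=N\big[(r-2m)v^2-m\big],\label{F}
\end{equation}
and we set $F=0$ for all $r\leq r_1$. On the other hand, (\ref{Q}) reads
$F={\cal A}n$ with the Abel operator
$$({\cal A}h)(r)=\int_0^r\frac{h(s)\,s\,ds}{\sqrt{r^2-s^2}},\qquad
({\cal A}^2h)(r)=\frac\pi2\int_0^rh(s)\,s\,ds.$$
The second formula follows by changing the order of integration. It shows that
$\cal A$ is injective and that $F={\cal A}n$ is solved by
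$n=(2/\pi){\cal A}(F'/s)$, that is,
\begin{equation}
n(b)=\frac2\pi\int_0^{\pi/2}F'(b\sin\theta)\,d\theta.\label{inv}
\end{equation}
This function is continuous and vanishes for $b\leq r_1$. It is the cumulative
flux of a positive measure exactly when it is non-decreasing.

\runin{Result 3:} formula (\ref{Nsol}) gives an exact black hole with stars
and a halo of zero energy tachyons. For given stars, a prescribed rotation
curve is produced by such a halo if and only if the function (\ref{inv}),
computed from (\ref{F}), is non-decreasing. The halo is then unique. Convexity
of $F$ is sufficient.

\runin{Example 1:} an exactly flat rotation curve.

Take $m=M$, $0<\alpha<1$ and $r_1=R\equiv M(2+1/\alpha)$. This is the radius
where the Schwarzschild value of $v^2$ falls to $\alpha$. Prescribe
$v^2=\alpha$ for all $r\geq R$. In this region
\begin{equation}
ds^2=-\frac{(r/R)^{2\alpha}}{1+2\alpha}\,dt^2+\frac{dr^2}{1-2M/r}+r^2d\Omega^2,
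\label{flat}
\end{equation}
and
$$F=\alpha N(r-R),\qquad F'=\alpha N\,(1+\alpha-\alpha R/r).$$
Both factors in $F'$ are positive and increasing, so $F$ is convex and the
halo exists. Its stresses are
$$\rho=0,\qquad p=\frac\alpha{r^2}\Big(1-\frac Rr\Big),\qquad
q=\frac\alpha{r^2}\Big(\alpha+(1-\alpha)\frac Rr\Big).$$
They are bounded and non-negative, so the null, weak and strong energy
conditions hold. The metric joins the Schwarzschild black hole at $R$ with
continuous first derivatives. For a mass of $4\cdot10^6M_\odot$ and
$v=200$~km/s, $R$ is about $0.4$~pc.

\runin{Example 2:} a halo with a core.

Take $d\nu=\frac32\epsilon a^3(L^2-r_1^2+a^2)^{-5/2}dL^2$ for $L>r_1$. The
substitution $x=(r^2-L^2)/(L^2-r_1^2+a^2)$ in (\ref{Q}) gives
$$F=\epsilon\,\frac{(r^2-r_1^2)^{3/2}}{r^2-r_1^2+a^2},\qquad
fv^2=\frac mr+\frac F{rN}.$$
In a weak field and for $r\gg r_1$ this becomes
$v^2=m/r+\epsilon r^2/(r^2+a^2)$. The second term has the form used for the
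halo in the universal rotation curve of \cite{PSS}. Thus a single spherical
halo can produce a rising curve, for which \cite{N16,N19a} invoke additional
black holes.

\section{Crossing the horizon}\label{sec_cross}

By Result~1, tachyons that cross a regular horizon require a time dependent
metric. We consider a single smooth radial flow with $\sigma>0$. Let $\tau$
label its world lines, increasing to the future, and let $\chi$ be the length
along them, increasing outwards:
$$ds^2=-H^2d\tau^2+d\chi^2+r(\tau,\chi)^2d\Omega^2,\qquad
u=\df_\chi,\qquad e=H^{-1}\df_\tau.$$
The integration below is that of Lema\^\i tre, Tolman and Bondi, with time and
space exchanged. Related tachyonic dust solutions appear in \cite{FR,DD}. What
is new here is the bound that follows from it.

Define $m$ by $f=1-2m/r=\nabla_ir\nabla^ir$. For indices in the $(\tau,\chi)$
plane, the Einstein equations in the standard form \cite{Hayward} are
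\begin{equation}
\nabla_i\nabla_jr=\frac m{r^2}g_{ij}-r\sigma e_ie_j,\qquad
\nabla_im=r^2\sigma\,e_i\,e^j\nabla_jr.\label{dyn}
\end{equation}
The mixed $ue$ component of the first equation says that $r_\tau/H$ does not
depend on $\chi$. The second equation says that $m$ does not depend on $\chi$.
Hence
\begin{equation}
D\equiv-r_\tau=E(\tau)H,\qquad r_\chi^2=E^2+f,\qquad
r^2\sigma=m_\tau/D.\label{ltb}
\end{equation}
Conversely, for $E\neq0$ and $r_\chi\neq0$ these relations imply all the
Einstein equations. The $uu$ and $ee$ components follow by differentiating the
definition of $m$ along $u$ and $e$. The angular components follow from the
Bianchi identity, because $u$ is geodesic and $r^2\sigma H$ does not depend on
$\chi$.

We assume that the world lines run from the apparent horizon of a black hole
to infinity without caustics. This means that at $r=2m$ the outgoing null
derivative $r_\chi-E$ of the radius vanishes, that the ingoing one
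$-r_\chi-E$ is negative, and that $H>0$ for all $r\geq2m$. Then $E$, $r_\chi$,
$D$ and $m_\tau$ are positive. The quantity $m(\tau)$ is the mass of the black
hole where the line $\tau$ meets the horizon.

Differentiating the second relation in (\ref{ltb}) with respect to $\tau$ and
using $r_{\chi\chi}=m/r^2$, we find along each world line
\begin{equation}
\frac d{dr}\Big(\frac D{r_\chi}\Big)=\frac{m_\tau/r-EE_\tau}{r_\chi^3}.\label{D}
\end{equation}
If $E_\tau$ were positive, $D$ would become negative at large $r$. So
$E_\tau\leq0$. Integrating (\ref{D}) from the horizon, where $D>0$ and
$r_\chi=E$, we obtain
\begin{equation}
\frac D{r_\chi}\geq m_\tau J,\qquad
J\equiv\int_{2m}^r\frac{dr}{r\,r_\chi^3}\geq
\int_{2m}^r\frac{2m\,dr}{r^2r_\chi^3}=\frac2E-\frac2{r_\chi}.\label{J}
\end{equation}
For $r>2m$ put $\beta=E/r_\chi<1$. Then (\ref{ltb}) and (\ref{J}) give
\begin{equation}
r^2\sigma\leq\frac\beta{2(1-\beta)}.\label{sig}
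\end{equation}

An observer at constant $r$ has the velocity $U=(r_\chi e+Eu)/\sqrt f$ and
measures the radial pressure $p=\sigma/(1-\beta^2)$. We define the rotation
curve by the tangential velocity $v$, relative to $U$, at which a probe
particle has $d^2r/ds^2=0$. The $UU$ component of (\ref{dyn}) equals
$-m/r^2-rp$, and the tangential component of $\nabla\nabla r$ equals $f/r$.
So we again have $fv^2=m/r+y$ with $y=r^2p$. The observer sees the mass grow
at the rate
$$\dot m=U^i\nabla_im=\beta y\sqrt f.$$
From (\ref{sig}), $\beta\geq2y(1-\beta)^2\geq2y(1-2\beta)$. Thus
$\beta\geq2y/(1+4y)$, which bounds $\dot m$ from below.

It remains to show that such solutions exist. Take a constant $E>0$, any
smooth $m(\tau)>0$ with $m_\tau>0$, and a constant $\gamma>0$. Integrate
$r_\chi=\sqrt{E^2+f}$ from $r=2m$ at $\chi=\chi_h(\tau)$, where
$d\chi_h/d\tau=(2/E+\gamma)m_\tau$. Differentiating $r(\tau,\chi_h)=2m$ gives
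$D/r_\chi=\gamma m_\tau$ on the horizon. By (\ref{D}),
\begin{equation}
D=m_\tau r_\chi(\gamma+J)>0,\qquad y=\frac{r_\chi}{f\,(\gamma+J)}.\label{ysol}
\end{equation}
The solution is smooth for $r\geq2m$. It continues smoothly into a region
$r<2m$, where $r_\chi<E$ and the spheres are trapped. Since
$r_\chi^3\geq f^{3/2}$,
$$0\leq J-\frac2E+\frac2{r_\chi}=\int_{2m}^r\frac{f\,dr}{r\,r_\chi^3}
\leq\int_{2m}^r\frac{dr}{r\sqrt f}\leq\log\frac{2r}m.$$
With $\epsilon=(\gamma+2/E)^{-1}$, small $E$, $r\geq4m$ and small
$\epsilon\log(r/m)$, we therefore have
$$y=\epsilon\,\big[1+O\big(E^2+m/r+\epsilon\log(r/m)\big)\big].$$
This reproduces the curve (\ref{weak}). Finally, let $E\to0$ at fixed
$\gamma$, with $r/m=1/E$. Then $y\sim E/2$, $\beta\sim E$ and
$\dot m/y^2\to2$.

\runin{Result 4:} there are exact solutions in which a radial tachyonic flow
crosses the regular apparent horizon of a black hole and produces the curve
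(\ref{weak}) in the weak field region. Every single radial flow that runs from
the apparent horizon to infinity without caustics obeys
\begin{equation}
\dot m\geq\frac{2\sqrt f\,y^2}{1+4y},\qquad y=fv^2-m/r,\label{growth}
\end{equation}
at all $r>2m$. The constant $2$ cannot be increased.

\section{Bounding the observables}\label{sec_obs}

We return to the static solutions of Result~1, with arbitrary admissible
energies. Suppose that $v^2\leq V<1/3$ for $r\geq r_0\geq r_1$. Put
$m_h=m(r)-m(r_0)$ and separate the contribution of the halo outside $r_0$:
$$fv^2=m(r_0)/r+v_h^2,\qquad v_h^2=m_h/r+y.$$
Consider the auxiliary function
$$Z=\frac rN\int\frac{k-1}k\,w\,d\nu.$$
From (\ref{kwder}), (\ref{rw}) and $w^2\leq k$ we obtain
$$Z'=\int\frac{k-1}{Nw}\Big[1-v^2\frac{k-1}k
-v^2\frac{w^2}k\Big(1+\frac2k\Big)\Big]d\nu\geq(1-3V)\,m'.$$
Comparison with (\ref{T}) shows that $Z\leq rm'$ and $Z\leq ry$. Since
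$Z(r_0)\geq0$,
\begin{equation}
(1-3V)\,m_h\leq\min(rm',\ ry).\label{Z}
\end{equation}
The first of these bounds says that $r^{3V}m_h/r$ is non-decreasing. Further,
(\ref{kwder}) gives
$$r(Nw)'=\frac Nw\big[(1-v^2)(k-w^2)+v^2\big]\geq0.$$
Hence $N^2y$ is non-decreasing, and so is $r^{3V}y$. The second bound in
(\ref{Z}) gives $m_h/r\leq v_h^2/(2-3V)$.

Now let a light ray with impact parameter $b$ stay in $r\geq r_0$. Its angle
$\psi$ to the radial line obeys $\sin\psi=bN/r$. Its azimuth changes by
$|d\phi|=\tan\psi\,|dr|/(r\sqrt f)=|d\psi|/((1-v^2)\sqrt f)$. The deflection
is
\begin{align*}
\Delta&=2\int_0^{\pi/2}\Big[\frac1{(1-v^2)\sqrt f}-1\Big]d\psi\\
&=2\big(1+O(V)\big)\int_0^{\pi/2}
\Big[\frac{2m(r_0)}r+v_h^2+\frac{m_h}r\Big]d\psi.
\end{align*}
A cold halo, with $p=0$ and the same rotation curve, gives the same expression
with $v_h^2$ in place of $m_h/r$.

\runin{Result 5:} the function $r^{3V}v_h^2$ is non-decreasing. Up to relative
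corrections $O(V)$, the halo term in the deflection of light lies between
$1/2$ and $3/4$ of its value for a cold halo with the same rotation curve. The
value $1/2$ is attained at zero energy.

\section{Discussion}\label{sec_disc}

For a galaxy $\epsilon$ is below $10^{-6}$. The logarithmic decay in Result~2
is then far too slow to be seen, and (\ref{weak}) remains a good approximation
to the radial model at galactic distances. The physical differences come from
the horizon and from angular momentum. Angular momentum allows a static black
hole, and by Result~3 its distribution can be read off from the rotation
curve.

Result~4 tests the original idea that the halo consists of flows attached to
the central black hole. Where the flow dominates the rotation curve,
$y\approx v^2$. In physical units (\ref{growth}) then reads, to leading order,
$$\frac{dM_{\rm bh}}{dt}\geq\frac{2v^4}{Gc}.$$
For $v=200$~km/s this is about $2.5M_\odot$ per year. The mass of the central
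black hole of the Milky Way would be accumulated in less than two million
years. A single radial flow without caustics therefore cannot be a long-lived
source of its halo. We have not proved this bound for several overlapping
flows.

Result~5 gives two tests of the static models. For $V\sim10^{-6}$ the halo
contribution to the rotation curve cannot fall by any measurable amount. Also,
a halo mass inferred from lensing must be at least a quarter below the mass
inferred from rotation. The use of lensing to measure pressure in halos is due
to \cite{BK,FV}, and the range $1/2$ to $3/4$ is its consequence for tachyons.
We have not compared either test with data.

All our solutions, like those of \cite{N16}, are sustained by flows from
infinity. Their formation, their stability and their matching to a
cosmological background remain open.

\section{Conclusion}\label{sec_concl}

We have shown, without the weak field approximation, that geodesic tachyons can
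produce flat rotation curves around a black hole with a regular horizon. In
the static case the curve has a positive limit exactly when the distribution
of angular momentum varies regularly with a positive index. Zero energy flows
give closed formulae, an exactly flat curve and a complete solution of their
inverse problem. A single radial flow can also cross the horizon, and in the
absence of caustics it forces the black hole to grow at the sharp minimal rate
$2v^4/(Gc)$.

\end{document}
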